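# Mumford isomorphisms on the Teichmüller space of the solenoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Nag and Sullivan constructed determinant bundles, Quillen metrics and Mumford isomorphisms on the direct limit of the Teichmüller spaces of the finite covers of a surface. They conjectured that these structures are uniformly continuous, pass to the completion, and can be defined there directly from the square-integrable holomorphic forms on the leaves of the solenoid. We prove this. The main step is an exact Mumford identity between Fuglede–Kadison determinants. It holds for every probability-preserving action of every Fuchsian lattice and every real weight n ≥ 1.

## 1. Known results and new results

Throughout, $c_n=6n^2-6n+1$.

### 1.1 What was known

Let Γ be the Fuchsian group of a closed surface of Euler characteristic χ < 0. Let $T_\infty=\bigcup T(\Gamma')$ be the union of the Teichmüller spaces of its finite-index subgroups, called the *strata*. The completion $\widehat T$ of $T_\infty$ in the Teichmüller metric $d_T=\frac12\log K$ is a complex Banach manifold. It is Sullivan's Teichmüller space of the universal solenoid. The group Comm of orientation-preserving virtual automorphisms of Γ acts on both spaces [BN].

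A *ℂ\*⊗ℚ-bundle* is a torsor under the sheaf $\mathcal O/2\pi i\mathbb Q$, with the action written $s\mapsto e^hs$. A Hermitian metric on it satisfies $\|e^hs\|=e^{\operatorname{Re}h}\|s\|$. On $T_\infty$, "holomorphic" means holomorphic on each stratum.

The paper [BNS94] constructs universal determinant bundles and Mumford isomorphisms over the tower of iterated abelian covers. The strongest later version known to me allows all covers.

**Theorem [BNS96].** For integers n ≥ 1 there are Hermitian holomorphic ℂ\*⊗ℚ-bundles $\mathrm{DET}_n$ on $T_\infty$ with these properties.

- On $T(\Gamma')$, the bundle $\mathrm{DET}_n$ is the $1/[\Gamma:\Gamma']$ power of the determinant of cohomology of n-differentials, with its Quillen metric.
- Comm acts on $\mathrm{DET}_n$ by holomorphic isometries.
- There are equivariant isometric Mumford isomorphisms $\mathrm{DET}_n\cong\mathrm{DET}_1^{c_n}$.

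We normalize the rational power as in [BNS94], whose index m is n − 1 and whose bundles are the duals of these. Serre duality covers n ≤ 0. By the local index theorem [ZT], a local holomorphic section s over $T(\Gamma')$ satisfies

$$\partial_\lambda\bar\partial_\lambda\bigl(-\log\|s\|^2\bigr)=\frac{c_n}{12\pi[\Gamma:\Gamma']}\int_X|\lambda|^2\rho\,dA. \tag{1}$$

Here λ is a harmonic Beltrami differential on $X\in T(\Gamma')$, and $\rho|dz|^2$ is the metric of curvature −1.

The introduction of [BNS96] asks: "Are the above structures uniformly continuous for this metric?" It conjectures that they are. It also conjectures that the bundles, metrics and Mumford isomorphisms can be defined over $\widehat T$ "directly by looking at compact solenoidal Riemann surfaces themselves", and proposes using square-integrable holomorphic forms on the leaves. I know of no earlier proof. A remark in [BNS94, §5c] had asserted, without proof, that the bundles do not come from the completion.

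Three determinant formulas are closely related to ours.

- Teo [Te08] proved $\det N_n=(\det N_1)^{c_n}$ for the Gram operators of Bers' integral operators, for integer n and *smooth* Jordan curves. These are Fredholm determinants, and the result does not cover fractal limit sets.
- For n = 1 and a single cocompact quasi-Fuchsian group, Teo [Te05] showed that a regularized determinant is a Weil–Petersson potential.
- McIntyre and Teo [MT] computed finite-dimensional Gram determinants on closed surfaces. Their formula involves zeta-regularized determinants and an infinite product.

### 1.2 The determinants

For the moment let Γ be *any* lattice in $PSL_2(\mathbb R)$, acting on a standard probability space (Z, ν) and preserving ν. Let $D^\pm$ be mirror-image fundamental domains for Γ in the half-planes $\mathbb H^\pm$.

A measurable family $\mu=(\mu_\omega)_{\omega\in Z}$ of Beltrami coefficients on ℂ is *admissible* if
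$$\sup_\omega\|\mu_\omega\|_\infty<1\quad\text{and}\quad \mu_{\gamma\omega}=\gamma_*\mu_\omega .$$
Let $w_\omega$ be the solution of the Beltrami equation for $\mu_\omega$ fixing 0, 1, ∞. Put $\Omega^\pm_\omega=w_\omega(\mathbb H^\pm)$ and $D^\pm_\omega=w_\omega(D^\pm)$. We usually omit ω, and we write
$$\int_{\Omega^\pm/\Gamma}f=\int_Z\int_{D^\pm_\omega}f\,dA\,d\nu .$$

Fix a real number n ≥ 1. The square-integrable holomorphic n-differentials on a domain Ω form the space
$$H(\Omega)=\{\rho^{(1-n)/2}\varphi\in L^2(\Omega,dA):\varphi\text{ holomorphic}\}.$$
The *Bers operator* $K_n:L^2(\Omega^-)\to L^2(\Omega^+)$ has kernel
$$K_n(z,\zeta)=b_n\,\frac{\rho(z)^{(1-n)/2}\rho(\zeta)^{(1-n)/2}}{(z-\zeta)^{2n}},\qquad b_n=\frac{(2n-1)4^{n-1}}{\pi}.$$
We fix a branch of $\log(z-\zeta)$ on the simply connected set $\Omega^+\times\Omega^-$.

By Lemma 1 below, $K_n$ maps the complex conjugate space $\overline{H(\Omega^-)}$ isomorphically onto $H(\Omega^+)$. Regard $K_n^*K_n$ as an operator on the former space. With the von Neumann trace $\operatorname{Tr}A=\int_{\Omega^-/\Gamma}A(\zeta,\zeta)$ of §3, define
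$$F_n(\mu)=-\operatorname{Tr}\log K_n^*K_n,\qquad \operatorname{Det}(K_n^*K_n)=e^{-F_n(\mu)}.$$

Let $\mathcal H_\mu$ be the Banach space, under the sup norm, of bounded measurable equivariant families λ of harmonic Beltrami differentials on $\Omega^+\cup\Omega^-$. *Harmonic* means that $\rho\bar\lambda$ is holomorphic. Write $\lambda\circ\mu$ for the Beltrami coefficient of $w^\lambda\circ w^\mu$, and put
$$\|\lambda\|_{WP}^2=\sum_\pm\int_{\Omega^\pm/\Gamma}|\lambda|^2\rho.$$

### 1.3 What is new

**Theorem A.** For every lattice Γ, every (Z, ν), every admissible μ and every real n ≥ 1, the following hold.

1. The function $\lambda\mapsto F_n(\lambda\circ\mu)$ is real-analytic near $0\in\mathcal H_\mu$. For some holomorphic function h,
$$F_n(\lambda\circ\mu)=F_n(\mu)+\operatorname{Re}h(\lambda)+\frac{c_n}{12\pi}\|\lambda\|^2_{WP}+O(\|\lambda\|_\infty^3).$$
2. $\operatorname{Det}(K_n^*K_n)=\operatorname{Det}(K_1^*K_1)^{\,6n^2-6n+1}$.

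No zeta regularization occurs, and cusps and cone points contribute no correction. The theorem covers every compact lamination by hyperbolic surfaces with an invariant transverse measure. For that case, take for Z the unit tangent bundle, with its $PSL_2(\mathbb R)$-action restricted to Γ.

Now return to a closed surface group Γ, and let Z be its profinite completion $\widehat\Gamma$ with Haar measure. Each $X\in\widehat T$ gives an admissible family supported in $\mathbb H^+$ (§6). The domains $\Omega^+_\omega$ are the leaves of the solenoid X.

Since w is conformal on $\mathbb H^-$, it identifies the source of $K_n$ with a fixed Hilbert module. Apart from the weights, the kernel becomes $w'(\zeta)^n(z-w(\zeta))^{-2n}$, which is holomorphic in X. Thus $K_n$ is a global holomorphic frame for the modules of leafwise n-differentials.

Define their determinant line bundle $\Lambda_n\to\widehat T$ to be the holomorphic line bundle generated by the symbol $\det K_n$. As in finite dimensions, its metric is given by the Gram determinant (compare [CFM]):
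$$\|\det K_n\|^2=\operatorname{Det}(K_n^*K_n).$$

**Theorem B (the Biswas–Nag–Sullivan conjecture).**

1. The metric on $\Lambda_n$ is real-analytic. The rule $\det K_n\mapsto(\det K_1)^{c_n}$ defines an isometry $\Lambda_n\cong\Lambda_1^{c_n}$ over all of $\widehat T$.
2. For integers n ≥ 1 there are holomorphic isometries $(\Lambda_n\otimes\mathbb Q)|_{T_\infty}\cong\mathrm{DET}_n$. They carry the isomorphisms in part 1 to the Mumford isomorphisms of [BNS96].
3. Let $s_n$ be the section of $\mathrm{DET}_n$ corresponding to $\det K_n$. Then $\log\|s_n\|^2$ is $c_n|\chi|$-Lipschitz for $d_T$. Each γ ∈ Comm acts by
$$\gamma\cdot s_n(X)=e^{c_nh_\gamma(X)}s_n(\gamma X),$$
where $h_\gamma$ is holomorphic and $|\chi|$-Lipschitz.
4. The Comm-action extends to holomorphic isometries of $\Lambda_n\otimes\mathbb Q$ over $\widehat T$, commuting with the Mumford isomorphisms. Any holomorphic extension of $\mathrm{DET}_n$ to $\widehat T$ on which the Quillen metric extends continuously is canonically isomorphic to this one.

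The bundles, metrics and Mumford isomorphisms are thus defined from the leaves alone. The lift of γ is determined by the metric up to a constant phase, and only these phases are taken from [BNS96]. We use the von Neumann algebra of the solenoid in place of the C\*-algebra suggested there. The separate question in [BNS96] about the Polyakov measure is not treated.

**Theorem C (uniqueness and sharpness).**

1. Up to a constant factor, the metric above is the only continuous Comm-invariant metric on $\Lambda_n\otimes\mathbb Q$.
2. For real t ≠ 0, the Comm-action does not lift to holomorphic isometries of the ordinary line bundle $\Lambda_1^t=(\widehat T\times\mathbb C,\ e^{-tF_1})$. So the factor ⊗ℚ cannot be removed by taking a power.
3. The bundles do not extend to the universal Teichmüller space T(1) with a Γ-invariant $C^2$ metric.

**Conventions.** All objects below are obtained from $\mu_\omega$ by solving Beltrami equations, uniformizing, integrating and taking pointwise limits. They are therefore measurable in ω. We use the standard fact that a bounded Banach-valued map is holomorphic if its compositions with a norming set of functionals are holomorphic.

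## 2. The Bers operator is invertible

The reproducing formula in the next proof is due to Bers [Be] for integer weights.

**Lemma 1.** Let $\Omega^\pm$ be the two sides of a κ-quasicircle through ∞. Then $K=K_n$ vanishes on the orthogonal complement of $\overline{H(\Omega^-)}$ and maps that space isomorphically onto $H(\Omega^+)$. This isomorphism and its inverse have norms bounded in terms of n and κ. If the curve is ℝ, it is unitary.

*Proof.* Let d be Euclidean distance to the curve. Koebe's theorem gives $\rho\asymp d^{-2}$.

For n = 1, K is up to sign a compression of the Beurling transform, so it is bounded. For n > 1 we have $|K(z,\zeta)|\lesssim d(z)^{n-1}d(\zeta)^{n-1}|z-\zeta|^{-2n}$. Hence
$$\int|K(z,\zeta)|\,d(\zeta)^{1-n}dA(\zeta)\lesssim d(z)^{n-1}\int_{|\zeta-z|\ge d(z)}\frac{dA(\zeta)}{|z-\zeta|^{2n}}\lesssim d(z)^{1-n}.$$
The same holds with the variables exchanged, so Schur's test shows that K is bounded. Its range lies in $H(\Omega^+)$.

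By [Ah] there is a reflection j in the curve that is Euclidean bi-Lipschitz, with constant depending only on κ. For $y,z\in\Omega^+$ it follows that
$$|y-jy|\asymp d(y)\asymp d(jy)\le|z-jy|,\qquad |z-y|\lesssim|z-jy|. \tag{2}$$

Let $\rho^{(1-n)/2}\varphi\in H(\Omega^+)$, fix z, and set
$$E(y)=\varphi(y)(y-jy)^{2n-1}(z-jy)^{1-2n}.$$
This function is locally Lipschitz, $E(z)=\varphi(z)$, and
$$E_{\bar y}=(2n-1)(y-z)\,\varphi(y)(y-jy)^{2n-2}(z-jy)^{-2n}j_{\bar y}.$$

Take cutoffs $\theta_k$ equal to 1 on the hyperbolic ball of radius k about z, supported in the ball of radius k + 1, and satisfying $|\nabla\theta_k|\lesssim1/d$. Apply the Cauchy–Pompeiu formula to $\theta_kE$.

By (2), both $|E|/(d\,|y-z|)$ and $|E_{\bar y}|/|y-z|$ are at most a constant times $|\varphi|d^{n-1}\cdot|y-z|^{-n-1}$. Away from z this is a product of two $L^2$ functions. So the term containing $\bar\partial\theta_k$ tends to zero, and
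$$\varphi(z)=-\frac{2n-1}{\pi}\int_{\Omega^+}\frac{\varphi(y)(y-jy)^{2n-2}j_{\bar y}}{(z-jy)^{2n}}\,dA(y).$$

Substituting ζ = jy gives $\rho^{(1-n)/2}\varphi=Kf$ with $|f(jy)|\lesssim|\varphi(y)|d(y)^{n-1}$. Thus K maps onto $H(\Omega^+)$ with a uniformly bounded right inverse.

The same argument applies to the transpose of K. Hence $K^*$ has range $\overline{H(\Omega^-)}$, which identifies the kernel of K. For the half-planes, $K(z,\bar\zeta)$ is a constant of modulus one times the kernel of the orthogonal projection onto $H(\mathbb H^+)$. ∎

## 3. The trace

This section recalls the construction of Atiyah [At] and Connes [Co] in our setting.

For γ ∈ Γ, the map $M=w_{\gamma\omega}\gamma w_\omega^{-1}$ is Möbius and sends $\Omega_\omega^\pm$ to $\Omega^\pm_{\gamma\omega}$. This defines an action of Γ on pairs (ω, z), with fundamental domain $(D^\pm_\omega)$.

Pullback of n-differentials acts on $L^2(\Omega^+)$ by the unitary operator
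$$f\mapsto (f\circ M)(M')^n|M'|^{1-n}.$$
On $L^2(\Omega^-)$ we use the complex conjugate multiplier. Since
$$(Mz-M\zeta)^2=M'(z)M'(\zeta)(z-\zeta)^2,$$
the operator K intertwines these unitaries once we adjust the second by a constant phase. No cocycle identity for the phases will be needed. In §4 we also use the $L^2$ forms $f\,dz^nd\bar z$ on $\Omega^+$, with their pullback.

The bounded measurable families of operators on the direct sum of these three spaces that commute with the pullbacks form a von Neumann algebra $\mathcal N$. Let $1_D$ be multiplication by the indicator of the fundamental domain. For A ≥ 0 put
$$\operatorname{Tr}A=\int_Z\operatorname{tr}(1_DA1_D)\,d\nu.$$
This is independent of the fundamental domain, because $E\mapsto\operatorname{tr}(1_EA1_E)$ is an invariant family of measures. It is faithful and normal. It is a trace because
$$\operatorname{Tr}A^*A=\sum_\gamma\int\|1_{\gamma D}A1_D\|_{HS}^2\,d\nu=\sum_\gamma\int\|1_DA1_{\gamma^{-1}D}\|_{HS}^2\,d\nu=\operatorname{Tr}AA^*.$$

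Let P and Q be the projections onto $H(\Omega^+)$ and $\overline{H(\Omega^-)}$. Their kernels equal $\frac{2n-1}{4\pi}\rho$ on the diagonal. So for a bounded invariant function f ≥ 0,
$$\operatorname{Tr}(PfP)=\frac{2n-1}{4\pi}\int_{\Omega^+/\Gamma}f\rho, \tag{3}$$
and likewise for Q.

**Lemma 2.** For every admissible μ, $\int_{\Omega^\pm/\Gamma}\rho=\operatorname{area}(\mathbb H^+/\Gamma)$.

*Proof.* The polar decomposition of K gives Tr P = Tr Q in [0, ∞]. By (3), the two integrals are equal. The integral for $\Omega^+$ depends only on $\mu|_{\mathbb H^+}$, so we may assume that μ = 0 on $\mathbb H^-$. Then w is conformal on $\mathbb H^-$, and the integral for $\Omega^-$ is the area of $D^-$. ∎

In particular P and Q have finite trace, (3) holds for all bounded invariant f, and $F_n$ is finite.

Suppose $A\in\mathcal N$ is an isomorphism between the ranges of two projections of finite trace. Put $\ell(A)=\operatorname{Tr}\log A^*A$, computed on the source. We use these standard properties of the Fuglede–Kadison determinant ([FK]; [Di, I.6.11]):
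$$\ell(AB)=\ell(A)+\ell(B),\qquad \ell(A^*)=\ell(A),\qquad \ell(e^A)=2\operatorname{Re}\operatorname{Tr}A. \tag{4}$$
In the last formula, A is any endomorphism of the range of a finite-trace projection. By definition $F_n=-\ell(K_n)$.

Call μ and μ′ *equivalent* if, for each ω, their restrictions to each half-plane are Teichmüller equivalent. Then $w_\omega=w'_\omega$ on ℝ. The domains and the maps M coincide, and so $F_n(\mu)=F_n(\mu')$.

## 4. Two local lemmas

For $\lambda\in\mathcal H_\mu$ of small norm, let $v=w^\lambda$. It is a smooth diffeomorphism on $\Omega^\pm$. Let $\rho_\lambda$ be the hyperbolic density of $v(\Omega^\pm)$, and define the area ratio
$$a_\lambda=(\rho_\lambda\circ v)\,|v_z|^2(1-|\lambda|^2)/\rho .$$
The next lemma is a uniform form of Ahlfors' lemma on the first variation of area.

**Lemma 3.** The map $\lambda\mapsto a_\lambda$ is real-analytic in the sup norm. Moreover $a_\lambda=1+O(\|\lambda\|_\infty^2)$ and $\int_{\Omega^\pm/\Gamma}(a_\lambda-1)\rho=0$.

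*Proof.* The last assertion is Lemma 2, applied to μ and to $\lambda\circ\mu$. The other assertions are conformally invariant, so we work on $\mathbb H^+$.

Let $\lambda_\pm$ be small harmonic differentials on $\mathbb H^\pm$, and let $V=w^{\lambda_++\lambda_-}$. Set
$$\alpha(z)=\frac{V_z(z)\,V_z(\bar z)\,(z-\bar z)^2}{(V(z)-V(\bar z))^2}.$$
At z = i this is bounded, by compactness of normalized quasiconformal maps and interior Schauder estimates. It is holomorphic in $(\lambda_+,\lambda_-)$ by the Ahlfors–Bers theorem. Möbius invariance gives the same bound at every z. Hence α is a holomorphic map into $L^\infty$.

If $\lambda_-=0$, the Ahlfors–Weill formula [AW] says that $V(z)=L_{\bar z}(z)$ on $\mathbb H^+$, where $L_\zeta$ is the Möbius map osculating V at ζ. This gives α = 1. By symmetry α = 1 also when $\lambda_+=0$. So α − 1 vanishes to second order at the origin.

When $\lambda_+=\lambda$ and $\lambda_-$ is its mirror image, $a_\lambda=\alpha\,(1-|\lambda|^2)$. This proves the lemma. ∎

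In the next lemma we identify a function u with $\rho^{(1-n)/2}u$, so that $\|u\|^2=\int|u|^2\rho^{1-n}dA$.

**Lemma 4.** For $\varphi\in H(\Omega^+)$ there is a unique square-integrable $u\perp H(\Omega^+)$ with
$$u_{\bar z}=\lambda\varphi'+n\lambda_z\varphi.$$
The operator $A_1:\varphi\mapsto u$ satisfies
$$\operatorname{Tr}A_1^*A_1=\frac{3n-1}{12\pi}\int_{\Omega^+/\Gamma}|\lambda|^2\rho .$$

*Proof.* Put $\nabla\varphi=\varphi'-n(\log\rho)_z\varphi$. Since λ is harmonic, the equation reads $u_{\bar z}=\lambda\nabla\varphi$. Give right-hand sides the norm $\|f\|^2=\int|f|^2\rho^{-n}dA$. Cauchy's estimate on hyperbolic unit balls shows that $W=\lambda\nabla P$ is bounded. Everything here is conformally natural, so we compute kernels in the unit disc.

*Solving the equation.* Let R be the integral operator with kernel
$$q(z,x)=\frac1{\pi(z-x)}\left(\frac{1-|x|^2}{1-z\bar x}\right)^{2n-1}.$$
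This is the Möbius-covariant kernel with $q(z,0)=1/(\pi z)$. Its pointwise hyperbolic norm is $(1-\delta^2)^n/(2\pi\delta)$, where $\delta=|z-x|/|1-z\bar x|$.

This radial function is locally integrable and decays like $e^{-n\,\mathrm{dist}(z,x)}$. Since n > 1/2, Schur's test with the function $(\operatorname{Im}z)^{1/2}$ in the half-plane model shows that R is bounded.

We have $(Rf)_{\bar z}=f$. Also $Rf\perp H(\Omega^+)$: the function $q(\cdot,0)$ pairs to zero with holomorphic functions, and by covariance so does each $q(\cdot,x)$. Hence $A_1=RW$.

*The two kernels.* Write
$$\|Rf\|^2=\iint G(x,y)f(y)\overline{f(x)}\,dA(y)\,dA(x),\qquad G(x,y)=\int q(z,y)\overline{q(z,x)}\rho(z)^{1-n}dA(z).$$
The difference $q(z,y)-1/(\pi(z-y))$ is holomorphic in z, so it does not contribute when x = 0. The mean of $z/(z-y)$ over a circle centred at 0 is 1 if the circle encloses y, and 0 otherwise. With $r=|y|^2$ we get
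$$G(0,y)=\frac{4^{1-n}}{\pi}\int_r^1(1-s)^{2n-2}\,\frac{ds}{s}.$$

The reproducing kernel of the disc is $b_n(1-y\bar x)^{-2n}$. Let p(y, x) be the result of applying ∇ in y and its conjugate in x. Then
$$p(y,0)=2n\,b_n\,\frac{1-(2n+1)r}{1-r}.$$

*The trace.* The integral $\int|G(0,y)|^2\rho(y)^ndA(y)$ is finite, so $R^*R$ is Hilbert–Schmidt for Tr. So is $WW^*$, because P has finite trace. Therefore $\operatorname{Tr}A_1^*A_1=\operatorname{Tr}(R^*R\,WW^*)$ is the absolutely convergent integral $\int_{\Omega^+/\Gamma}I$, where
$$I(x)=\overline{\lambda(x)}\int\lambda(y)\,G(x,y)\,p(y,x)\,dA(y).$$

Choose the disc coordinate so that x = 0. Both kernels are then radial. Since $\rho\bar\lambda$ is holomorphic, the mean of λ over the circle $|y|^2=r$ is $(1-r)^2\lambda(0)$. Exchanging the r and s integrals gives
$$\begin{aligned}
I(0)&=|\lambda(0)|^2\,\frac{2n(2n-1)}{\pi}\int_0^1\frac{(1-s)^{2n-2}}{s}\int_0^s(1-r)\bigl(1-(2n+1)r\bigr)\,dr\,ds\\
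&=|\lambda(0)|^2\,\frac{2n(2n-1)}{\pi}\int_0^1(1-s)^{2n-2}\Bigl(1-(n+1)s+\frac{2n+1}{3}s^2\Bigr)ds\\
&=\frac{|\lambda(0)|^2}{\pi}\Bigl(2n-(n+1)+\frac23\Bigr).
\end{aligned}$$
Since ρ(0) = 4, this says that $I=\frac{3n-1}{12\pi}|\lambda|^2\rho$. ∎

## 5. Proof of Theorem A

### Part 1

**Step 1: transport to fixed domains.** Let $T_\lambda$ be the operator with kernel
$$T_\lambda(z,\zeta)=K_n(z,\zeta)\left[\frac{v_z(z)\,v_z(\zeta)\,(z-\zeta)^2}{(v(z)-v(\zeta))^2}\right]^n .$$
The bracket never vanishes, and we choose its power by continuity from λ = 0. It is a Γ-invariant function. Put
$$m=a_\lambda^{1-n}(1-|\lambda|^2)^n,$$
and let $m_\pm$ be its restrictions to $\Omega^\pm$.

Pull back by v unitarily. Use the square root of the Jacobian, times the phase $(v_z/|v_z|)^n$ on $\Omega^+$ and the conjugate phase on $\Omega^-$. This turns the Bers operator of $\lambda\circ\mu$ into $m_+^{1/2}T_\lambda m_-^{1/2}$, up to a phase depending only on ω. Since v maps fundamental domains to fundamental domains,
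$$F_n(\lambda\circ\mu)=-\ell\bigl(m_+^{1/2}T_\lambda m_-^{1/2}\bigr). \tag{5}$$

By Lemmas 1 and 3, the operators $T_\lambda$ are uniformly bounded for small λ. They also satisfy
$$\|T_\lambda f\|\ge\epsilon\operatorname{dist}(f,\ker T_\lambda) \tag{6}$$
for some ε > 0 independent of λ and ω. Their matrix coefficients between compactly supported functions are holomorphic in λ. So $\lambda\mapsto T_\lambda\in\mathcal N$ is holomorphic in operator norm.

**Step 2: factorization.** For small λ, the block $C=PT_\lambda Q$ is invertible from ran Q to ran P. Put
$$A=(1-P)T_\lambda QC^{-1}P,\qquad B=QC^{-1}PT_\lambda(1-Q).$$
Both are holomorphic in λ and vanish at λ = 0. Block elimination gives
$$(1-A)T_\lambda(1-B)=C\oplus S,\qquad S:\ker Q\to\ker P,\qquad\|S\|=O(\|\lambda\|_\infty).$$

The outer factors have inverses 1 + A and 1 + B, of norm at most 2. So $C\oplus S$ satisfies (6) with constant ε/4. Once $\|S\|<\epsilon/4$, this forces S = 0. Hence
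$$T_\lambda=(P+A)\,C\,(Q+B).$$
By (4) and (5),
$$-F_n(\lambda\circ\mu)=\ell\bigl(m_+^{1/2}(P+A)\bigr)+\ell(C)+\ell\bigl((Q+B)m_-^{1/2}\bigr). \tag{7}$$

Each term is real-analytic. Write $C_0$ for the value of C at λ = 0. The middle term is $\ell(C_0)+2\operatorname{Re}\operatorname{Tr}\log(C_0^{-1}C)$, which is $-F_n(\mu)$ plus the real part of a holomorphic function.

**Step 3: the linear part of A.** With the identification used in Lemma 4, the range of $T_\lambda$ consists of functions $\psi=(\phi\circ v)v_z^n$ with φ holomorphic. These satisfy
$$\psi_{\bar z}=\lambda\psi_z+n\lambda_z\psi .$$
For $\varphi\in H(\Omega^+)$, the function $\psi=\varphi+A\varphi$ lies in this range. Replace λ by tλ and differentiate at t = 0, in the sense of distributions. Since $A\varphi\perp H(\Omega^+)$, the linear part of A is the operator $A_1$ of Lemma 4.

**Step 4: the second-order term.** We have PA = 0, and Lemma 3 gives
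$$m-1=(1-n)(a_\lambda-1)-n|\lambda|^2+O(\|\lambda\|_\infty^4).$$
Therefore
$$(P+A)^*m_+(P+A)=P+P(m_+-1)P+A_1^*A_1+O(\|\lambda\|_\infty^3).$$

Take Tr log and apply (3), Lemma 3 and Lemma 4. The term $a_\lambda-1$ integrates to zero. Up to $O(\|\lambda\|_\infty^3)$, the first term of (7) equals
$$\Bigl(-\frac{n(2n-1)}{4\pi}+\frac{3n-1}{12\pi}\Bigr)\int_{\Omega^+/\Gamma}|\lambda|^2\rho=-\frac{6n^2-6n+1}{12\pi}\int_{\Omega^+/\Gamma}|\lambda|^2\rho .$$

Transposition preserves ℓ and exchanges the roles of $\Omega^+$ and $\Omega^-$. So the last term of (7) is given by the same expression on $\Omega^-$. This proves part 1.

### Part 2

We use the standard Ahlfors–Weill charts of T(1) [AW]. Within a universal Teichmüller distance of the class of μ, each class is represented by $\lambda\circ\mu$ for a unique small harmonic λ. This λ depends holomorphically on the class, is uniformly bounded, and is natural under Möbius maps.

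Apply this for each ω and on each half-plane. A holomorphic family μ(s) of admissible coefficients is then equivalent, near any $s_0$, to $\lambda(s)\circ\mu(s_0)$. Here $\lambda(s)\in\mathcal H_{\mu(s_0)}$ is holomorphic and $\lambda(s_0)=0$.

By part 1, the function $u=F_n-c_nF_1$ is real-analytic along the family, and its Levi form vanishes at every point. So u is pluriharmonic.

Let $\mu^*_\omega(z)=\overline{\mu_\omega(\bar z)}$. Complex conjugation exchanges the two sides and identifies $K_n(\mu^*)$ with $K_n(\mu)^*$, up to a phase. So $u(\mu^*)=u(\mu)$. If $\mu=\mu^*$, the curve is ℝ, and Lemma 1 gives u(μ) = 0.

Fix μ ≠ 0. On the convex set $|s|+|t|<1/\|\mu\|_\infty$, write
$$u(s\mu+t\mu^*)=\operatorname{Re}h(s,t),$$
with h holomorphic and h(0, 0) = 0. The holomorphic function $\overline{h(\bar t,\bar s)}$ has the same real part and also vanishes at the origin. So it equals h.

It follows that h is real on the set $t=\bar s$. Its real part vanishes there, so h vanishes there. This set is totally real of maximal dimension, and hence h ≡ 0. Taking (s, t) = (1, 0) gives $F_n(\mu)=c_nF_1(\mu)$. ∎

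## 6. Proof of Theorem B

Realize T(1) by the Bers embedding as an open subset of the Banach space $\mathfrak B$ of bounded quadratic differentials. Then $T(\Gamma')=T(1)\cap\mathfrak B(\Gamma')$. Moreover, there is a continuous Möbius-equivariant map σ assigning to each point of T(1) a Beltrami coefficient on $\mathbb H^+$ that represents it [DE].

The completion $\widehat T$ is the closure of $T_\infty$ in T(1), and Comm acts on it biholomorphically [BN, §III.4]. Thus $\widehat T=T(1)\cap\mathfrak B_\infty$, where $\mathfrak B_\infty$ is the closure of $\bigcup\mathfrak B(\Gamma')$.

The isometric linear action of Γ on $\mathfrak B_\infty$ has a dense set of finite orbits. It therefore extends to a continuous action of $\widehat\Gamma$. This action preserves $\widehat T$ and the metric of T(1). Indeed, Γ acts by isometries fixing the origin, and closed Teichmüller balls are closed in $\mathfrak B$.

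For $X\in\widehat T$, put $\mu_\omega=\sigma(\omega X)$ on $\mathbb H^+$ and $\mu_\omega=0$ on $\mathbb H^-$. This family is admissible because $\widehat\Gamma$ is compact. We write $F_n(X)=F_n(\mu)$.

**Part 1.** For X′ near X, let $\lambda_\omega$ be the Ahlfors–Weill coordinate of ωX′ in the chart at ωX. This gives a holomorphic map $X'\mapsto\lambda\in\mathcal H_\mu$. By Theorem A, $F_n$ is real-analytic on $\widehat T$ and $F_n=c_nF_1$.

**Part 2.** Let Γ′ have index N, and let $X\in T(\Gamma')$. The point ωX depends only on the coset of ω in Γ/Γ′. So $\int_{\Omega^+/\Gamma}$ is 1/N times the integral over the closed surface X.

By Theorem A(1) and formula (1), $F_1+\log\|s\|^2$ is pluriharmonic for every local holomorphic section s of $\mathrm{DET}_1$ over $T(\Gamma')$. Hence there are local holomorphic sections with $\|s\|^2=e^{-F_1}$, unique up to constants of modulus one.

Fix a unit vector in the fibre over the origin, where $F_1=0$. Since $T(\Gamma')$ is simply connected, there is a unique global section with this initial value and this norm. By uniqueness, the sections on different strata agree. They define a section $s_1$ over $T_\infty$.

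Let $s_n$ correspond to $s_1^{c_n}$ under the Mumford isomorphism of [BNS96]. By Theorem A(2),
$$\|s_n\|^2_{\rm Quillen}=e^{-c_nF_1}=\operatorname{Det}(K_n^*K_n).$$
So $\det K_n\mapsto s_n$ is the required isometry.

**Part 3.** We use Nehari's bound in the way McMullen does in [Mc]. By the Grunsky equality, $NF_1|_{T(\Gamma')}$ is the function called $S_2$ in [Te05]. The first-variation theorem in §3 of that paper states that
$$\partial_\lambda S_2=-\frac1{6\pi}\int_X\vartheta\,\lambda\,dA,$$
where ϑ is the Schwarzian derivative of a Riemann map from $\Omega^+$ to the disc.

Nehari's bound is $|\vartheta|\le\frac32\rho$, and X has area $2\pi N|\chi|$. So in the Teichmüller norm
$$\|dF_1\|\le\frac{2}{N}\cdot\frac1{6\pi}\cdot\frac32\cdot2\pi N|\chi|=|\chi|.$$
Any two points of $T_\infty$ lie in a common stratum. Hence $F_1$ is $|\chi|$-Lipschitz.

Write $\gamma\cdot s_1(X)=e^{h_\gamma(X)}s_1(\gamma X)$. The strata are simply connected, so after fixing its value at the origin we may take $h_\gamma$ to be ℂ-valued. The action is isometric, and therefore
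$$2\operatorname{Re}h_\gamma=F_1\circ\gamma-F_1. \tag{8}$$

Since γ preserves $d_T$, we get $\|d\operatorname{Re}h_\gamma\|\le|\chi|$. The differential $dh_\gamma$ is complex linear, so it has the same norm as its real part. Thus $h_\gamma$ is $|\chi|$-Lipschitz. The formula for $s_n$ follows from equivariance of the Mumford isomorphism.

**Part 4.** We use the following extension lemma.

**Lemma 5.** Let $U\subset\widehat T$ be open, and let $h:U\cap T_\infty\to\mathbb C$ be holomorphic on each stratum. If Re h is bounded near each point of U, then h extends uniquely to a holomorphic function on U.

*Proof.* Work in a small ball centred at a point of $T_\infty$. The Borel–Carathéodory inequality, applied on complex lines through the centre, bounds h on a smaller ball. Cauchy's estimate then gives a Lipschitz constant independent of the stratum. So h extends continuously.

Every complex line in $\mathfrak B_\infty$ is a limit of lines lying in the spaces $\mathfrak B(\Gamma')$. The extension is therefore holomorphic on lines. Being continuous, it is holomorphic. ∎

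By (8) and Lemma 5, each $h_\gamma$ extends holomorphically to $\widehat T$. The function $h_{\gamma\delta}-h_\gamma\circ\delta-h_\delta$ is a constant in $2\pi i\mathbb Q$ on $T_\infty$, and hence on $\widehat T$. Equation (8) also persists by continuity. So the formula in part 3 defines the required action over $\widehat T$.

Finally, let L be another extension, and let s be a holomorphic section of L over a ball U. On the convex set $U\cap T_\infty$ write $s_n=e^hs$, with h taking values in ℂ. Continuity of the two metrics makes Re h locally bounded. By Lemma 5, $s_n$ extends uniquely to a holomorphic section of L, and its squared norm is $e^{-F_n}$. This section identifies L with $\Lambda_n\otimes\mathbb Q$. ∎

## 7. Proof of Theorem C

**Part 1.** Kahn and Markovic [KM] proved the Ehrenpreis conjecture: for every ε > 0, any two closed hyperbolic surfaces have finite covers that are (1 + ε)-quasiconformally equivalent. Equivalently, every Comm-orbit in $T_\infty$ is dense. The ratio of two continuous invariant metrics is a continuous invariant function on $\widehat T$, so it is constant.

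**Part 2.** By [Ha], there is a surface bundle over a closed surface Σ with nonzero signature τ and a section with trivial normal bundle. Take fibrewise connected sums with trivial bundles. For every Γ′ of large index N, this gives a homomorphism
$$\pi_1\Sigma\to\operatorname{Aut}^+(\Gamma')\subset\mathrm{Comm}$$
whose surface bundle still has signature τ. Its Hodge bundle has degree ±τ/4.

Suppose the action lifts to $\Lambda_1^t$. Pull this bundle back by a smooth equivariant map $\widetilde\Sigma\to T(\Gamma')$. It descends to Σ together with its Chern connection. By Theorem B(2), its curvature is t/N times that of the Hodge bundle. So its degree is ±tτ/(4N). For large N this is not an integer, which is a contradiction.

**Part 3.** The curvature of such an extension at the origin would be a bounded Γ-invariant Hermitian form Θ on $\mathfrak B$. By (1), it is nonzero on $\mathfrak B(\Gamma)$. Choose $\phi\in\mathfrak B(\Gamma)$ with $\Theta(\phi,\phi)\ne0$.

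Let $\beta:L^\infty(\mathbb H^+)\to\mathfrak B$ be the derivative at 0 of the Bers projection. It is surjective and equivariant. So $L(\lambda)=\Theta(\beta\lambda,\phi)$ is a nonzero bounded Γ-invariant functional on Beltrami differentials.

For $E\subset\Gamma$ put
$$\mathfrak m(E)=\sup\bigl\{|L(\lambda)|:\ |\lambda|\le 1_{E\cdot D^+}\bigr\}.$$
This is finite, nonzero and left-invariant. It is finitely additive, because phases can be chosen independently on disjoint sets. So Γ is amenable, which is impossible because Γ contains a nonabelian free group. ∎
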